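\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
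\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Reconstruction of indefinite inclusions]{Direct reconstruction of indefinite inclusions in the anisotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monotonicity method recovers the outer shape of an inclusion from a local Neumann-to-Dirichlet map without a definiteness condition on the perturbation. In every dimension $d\geq2$ this holds for scalar Lipschitz perturbations within a smooth conformal class, with arbitrary changes of sign and arbitrary inclusion boundaries. For $d\geq3$ and real, piecewise smooth, fully anisotropic perturbations, the method is exact if and only if no piece of the outer boundary can be erased by a change of variables.

These hypotheses concern only a neighborhood of the outer boundary, and they can be combined point by point with the usual definiteness condition. Elsewhere the inclusion may be bounded measurable, perfectly insulating, or perfectly conducting. We also obtain uniqueness for Lipschitz conductivities from one arbitrary boundary patch.
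\end{abstract}
\maketitle

\noindent Keywords: anisotropic Calder\'on problem, monotonicity method, indefinite inclusions.

\noindent 2020 Mathematics Subject Classification: 35R30, 35B60, 35R05.

\tableofcontents

\section{Introduction}

Calder\'on's problem asks what boundary measurements for the equation
\[
-\nabla\cdot(A\nabla u)=0\text{ in }\Omega
\]
reveal about the matrix-valued conductivity $A$. They cannot distinguish $A$ from
\[
\Phi_*A=\frac{\mathrm D\Phi\,A\,\mathrm D\Phi^{\mathrm T}}{\abs{\det\mathrm D\Phi}}\circ\Phi^{-1}
\]
when the change of variables $\Phi$ fixes the boundary. In inclusion detection a background $A_0$ is known. From the local Neumann-to-Dirichlet (ND) map $\Lambda(A_D)$ one then seeks the outer shape $D^\bullet$ of $D=\supp(A_D-A_0)$, that is, $D$ with its cavities filled in.

Garde, Johansson, and Zacharopoulos \cite[Theorem 12.2]{GJZ} proved that
\begin{equation}\label{eq:test}
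D\subseteq C\quad\text{\emph{if and only if}}\quad\Lambda_C^\emptyset\geq\Lambda(A_D)\geq\Lambda_\emptyset^C,
\end{equation}
where the test-operators are obtained by making the test-set $C$ perfectly insulating and perfectly conducting, respectively. Their central hypothesis is that $A_D-A_0$ has a sign, locally, as one enters $D$ from the outside. This excludes scalar perturbations that oscillate towards $\partial D^\bullet$. It also excludes a ball of conductivity $\operatorname{diag}(2,1,\frac12)$ in a unit background. The purpose of this paper is to prove \eqref{eq:test} without a sign.

\subsection{Overview of the main results}

Theorem~\ref{thm:main} gives \eqref{eq:test} when each point of $\partial D^\bullet$ is of one of the following kinds; Assumption~\ref{ass} has the details.
\begin{itemize}
\item Near the point, $A_0$ and $A_D$ are Lipschitz scalar multiples of one smooth real matrix, possibly with a jump across $\partial D^\bullet$.
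\item We have $d\geq3$, the coefficients are real and piecewise smooth near the point, and $A_D$ is not turned into $A_0$ there by a change of variables fixing the exterior.
\item The definiteness condition of \cite{GJZ} holds at the point.
\end{itemize}
The last alternative alone contains \cite[Theorem 12.2]{GJZ}. Theorem~\ref{thm:sharp} shows that the restriction in the second one is necessary.

Localized potentials prescribe where the power is large, but they do not prevent cancellation inside that region. We use the test differently. If it is passed, then the Green function of $A_D$ continues from the exterior of $C\cup D^\bullet$ to the whole complement of $C$ as a Green function of $A_0$ (Proposition~\ref{prop:green}). A local rigidity result, Theorem~\ref{thm:local}, shows that such a continuation cannot cross a true inclusion boundary. Sections~\ref{sec:ext}--\ref{sec:proofii} prove that result, and Section~\ref{sec:proofmain} returns to the inclusions.

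\subsection{Earlier results and the origin of the methods}

The monotonicity test goes back to \cite{TR}. Its exactness for isotropic conductivities was shown in \cite{HU}, using the localized potentials of \cite{Geb}, and extended to extreme and degenerate inclusions in \cite{CDGH,GH}. Anisotropic inclusions are treated in \cite{GJZ} and non-self-adjoint ones in \cite{GJZ2}. All these exactness results rest on local definiteness, which is either assumed or derived from piecewise analyticity.

Without a sign, \eqref{eq:test} contains a uniqueness statement for the Calder\'on problem, and our proof follows a scheme from recent work on that problem. OpenAI \cite{OAI} proved smooth anisotropic uniqueness from one boundary patch for $d\geq3$. The scheme there is to continue a mixed Green kernel towards the diagonal, to use its flux to transfer solutions from one equation to the other, and to bootstrap the discrepancy of the metrics in harmonic coordinates. Chen, Jiang, Liu, and Tao \cite{CJLT} use mixed kernels and transfer functionals for Schr\"odinger potentials. The continuation arguments of Section~\ref{sec:ext} are versions of tools in these papers, with an antecedent in \cite{Zer}, and we claim no credit for the scheme.

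Theorem~\ref{thm:local}(ii) is a variant of the local metric extension theorem in \cite{OAI}. That theorem is stated for the Dirichlet Green functions of two compact manifolds. It cannot be quoted here, because one of our kernels comes from an operator inequality and need not belong to any conductivity, so we give a complete proof. Its quantitative part is different. In place of the uniform bound for the transfer density, which \cite{OAI} obtains through spherical harmonics, we prove a polynomial bound from a Rellich identity for an ultrahyperbolic operator. We then remove the remaining multipoles with the conformal Killing equation, whose rigidity is familiar from tensor tomography \cite{DS}. This route tolerates bounded measurable first-order terms, and therefore reaches Lipschitz conductivities.

For full data in $d\geq3$, uniqueness is known for Lipschitz conductivities \cite{CR} and for some rougher classes \cite{CJLT2,Liu}, while it fails for bounded measurable ones when $d=3$ \cite{OAI2}. We are not aware of an earlier result for Lipschitz conductivities and one arbitrary patch that does not assume agreement near the boundary. Corollary~\ref{cor} provides one.

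\subsection{Conventions}

Inequalities between self-adjoint matrices or operators are in the sense of quadratic forms, and $A[\xi]=A\xi\cdot\overline\xi$. We write $B(x,r)$ for open balls and $B_r=B(0,r)$. Supports and suprema are essential ones, and smooth means $C^\infty$. The positive constants $K$ and $c$ may vary between occurrences. In Sections~\ref{sec:ext}--\ref{sec:proofii}, solutions and kernels are real.

\section{The forward problem}

We use the setting of \cite{GJZ}. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain whose complement is connected, and let $\Gamma\subseteq\partial\Omega$ be non-empty and relatively open. The inner product of $L^2(\Gamma)$ is $\inner{\cdot,\cdot}$, and the subscript $\diamond$ indicates mean zero on $\Gamma$.

A \emph{finite conductivity} is a bounded measurable, Hermitian, uniformly positive definite matrix function. A general \emph{conductivity} $A$ arises from a finite one by assigning the value $0$ on a set $C_0$ and $\infty I$ on a set $C_\infty$. Here $C_0,C_\infty\Subset\Omega$ are disjoint, possibly empty, closures of open sets with Lipschitz boundary, and $\Omega\setminus C_0$ is connected. Put
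\[
\mathscr H_A=\{\,v\in H^1_\diamond(\Omega)\mid\nabla v=0\text{ in }C_\infty\,\},
\]
and let $\infty\cdot0=0$. For $f\in L^2_\diamond(\Gamma)$, the potential $u_f^A\in\mathscr H_A$ is determined outside $C_0$ by
\[
\int_\Omega A\nabla u_f^A\cdot\overline{\nabla v}\di x=\inner{f,v},\qquad v\in\mathscr H_A.
\]
The local ND map is $\Lambda(A)f=u_f^A|_\Gamma$. It is self-adjoint, and
\begin{equation}\label{eq:var}
\inner{f,\Lambda(A)f}=\max_{v\in\mathscr H_A}\Bigl(2\re\inner{f,v}-\int_\Omega A[\nabla v]\di x\Bigr).
\end{equation}
In particular, $A\leq A'$ implies $\Lambda(A)\geq\Lambda(A')$.

The background $A_0$ is a finite conductivity, and we abbreviate $u_f=u_f^{A_0}$. We say that $A_0$ has the \emph{unique continuation principle} (UCP) if the following holds in every relatively open connected $U\subseteq\overline\Omega$: a solution that vanishes on a non-empty open set, or has zero Cauchy data on a non-empty open part of $U\cap\partial\Omega$, is zero. This holds for real Lipschitz coefficients. We will use the existence of localized potentials.

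\begin{lemma}[{\cite{Geb}, \cite[Theorem 6.3]{GJZ}}]\label{lem:locpot}
Let $A_0$ have the UCP, let $U\subseteq\overline\Omega$ be relatively open, connected, and meet $\Gamma$, and let $B\subset U$ be a ball. There are $f_j\in L^2_\diamond(\Gamma)$ with $\int_B\abs{\nabla u_{f_j}}^2\to\infty$ and $\int_{\Omega\setminus U}\abs{\nabla u_{f_j}}^2\to0$.
\end{lemma}

\section{Outer reconstruction of indefinite inclusions}

Let $A_D$ be a conductivity and $D=\supp(A_D-A_0)$. The outer shape $D^\bullet$ is the complement of the unbounded component of $\R^d\setminus D$, so that $\partial D^\bullet\subseteq D$.

\begin{definition}
Let $p\in\partial D^\bullet$.
\begin{enumerate}[\rm(i)]
\item $p$ is \emph{one-sided} if it has arbitrarily small neighborhoods $V$ with $V\setminus D^\bullet$ connected.
\item $p$ is \emph{definite} if each neighborhood of $p$ contains a connected open set $V\not\subseteq D^\bullet$ and a ball $B\subset V$ with the following property, for some $c>0$. Either $A_D\geq A_0$ in $V$ and $A_D\geq A_0+cI$ in $B$, or $A_D\leq A_0$ in $V$ and $A_D\leq A_0-cI$ in $B$.
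\item $p$ is \emph{regular} if, near $p$, both coefficients are real and finite, $A_0$ is smooth, and one of two cases occurs. In the \emph{smooth case}, $A_D$ is smooth. In the \emph{interface case}, $D^\bullet$ is one side of a smooth hypersurface and $A_D|_{D^\bullet}$ is smooth up to that hypersurface.
\item A regular point $p$ is \emph{removable} if $\Psi_*A_D=A_0$ near $p$ for a homeomorphism $\Psi$ between neighborhoods of $p$ that is the identity outside $D^\bullet$. In the smooth case $\Psi$ must be a diffeomorphism. In the interface case $\Psi|_{D^\bullet}$ must be a diffeomorphism up to the hypersurface.
\end{enumerate}
\end{definition}

\begin{assumption}\label{ass}\
\begin{enumerate}[\rm(i)]
\item $A_0$ has the UCP, and $D\Subset\Omega$ is the closure of an open set.
\item Every $p\in\partial D^\bullet$ satisfies at least one of the following.
\begin{enumerate}[\rm(a)]
\item Near $p$ we have $A_0=\sigma_0S$ and $A_D=\sigma S$, where $S$ is smooth, real, and positive definite, and $\sigma_0,\sigma$ are positive Lipschitz functions.
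\item $p$ is one-sided, and (a) holds except that $\sigma=\sigma_0+s\chi_{D^\bullet}$ with $s$ Lipschitz.
\item $d\geq3$, and $p$ is one-sided, regular, and not removable.
\item $p$ is one-sided and definite.
\end{enumerate}
\end{enumerate}
\end{assumption}

Let $\widehat{\mathcal A}$ consist of the sets $C\Subset\Omega$ that have connected complement and are closures of open sets with Lipschitz boundary. For such $C$, let $\Lambda_C^\emptyset$ and $\Lambda_\emptyset^C$ be the ND maps obtained by replacing $A_0$ on $C$ by $0$ and by $\infty I$, respectively. For measurable $C$, define the self-adjoint operator $Q_C$ by
\[
\inner{f,Q_Cf}=\int_C\abs{\nabla u_f}^2\di x.
\]
Thus $-Q_C$ is the derivative of $\Lambda$ at $A_0$ in the direction $\chi_CI$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the following are equivalent for $C\in\widehat{\mathcal A}$:
\begin{enumerate}[\rm(1)]
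\item $D\subseteq C$.
\item $\Lambda_C^\emptyset\geq\Lambda(A_D)\geq\Lambda_\emptyset^C$.
\item $KQ_C\geq\Lambda(A_D)-\Lambda(A_0)\geq-KQ_C$ for some $K>0$.
\end{enumerate}
Moreover, {\rm(3)} implies {\rm(1)} for every compact $C\subset\Omega$ with connected complement.
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $D\Subset\Omega$ and $\partial D^\bullet$ has a removable point, then {\rm(2)} holds for some $C\in\widehat{\mathcal A}$ with $D\not\subseteq C$.
\end{theorem}
\begin{proof}
Both theorems are proved in Section~\ref{sec:proofmain}.
\end{proof}

\begin{remark}\
\begin{enumerate}[(a)]
\item Under Assumption~\ref{ass},
\[
D^\bullet=\bigcap\{\,C\in\widehat{\mathcal A}\mid\Lambda_C^\emptyset\geq\Lambda(A_D)\geq\Lambda_\emptyset^C\,\}.
\]
In particular, this holds for \emph{any} two isotropic Lipschitz conductivities that agree near $\partial\Omega$. If $d\geq3$, Assumption~\ref{ass}(i) holds, and all points of $\partial D^\bullet$ are one-sided and regular, then the formula is valid precisely when none of them is removable.
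\item Under \cite[Assumption 12.1]{GJZ} every point satisfies (d), since the points of a Lipschitz boundary are one-sided. The finite and linearized tests of \cite[Theorems 3.6 and 3.7]{GJZ} imply (3), by Lemma~\ref{lem:ineq} and by their definition, respectively. They too therefore force $D\subseteq C$ under Assumption~\ref{ass}.
\item Near a removable interface point in $d\geq3$, the metrics $(\det A)^{1/(d-2)}A^{-1}$ of $A_0$ and $A_D$ agree on the tangent spaces of the interface. A non-zero quadratic form vanishes on at most two hyperplanes. Hence, for $A_0=I$, an inclusion with any constant real conductivity $A\neq I$ satisfies (c) if its boundary is smooth and has no flat piece. The signature of $A-I$ plays no role.
\item We make no claim for indefinite perturbations that are only measurable near $\partial D^\bullet$, nor for indefinite non-conformal perturbations when $d=2$.
\end{enumerate}
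\end{remark}

The local result behind Theorem~\ref{thm:main} concerns right inverses of the conductivity operator with no prescribed boundary condition.

\begin{definition}
Let $A$ be a real finite conductivity in a ball $U$. A \emph{Green operator} for $A$ is a bounded symmetric operator $\cG$ on $L^2(U;\R)$ such that $\cG F\in H^1_{\rm loc}(U)$ and $-\nabla\cdot(A\nabla\cG F)=F$ for all $F$. Two Green operators \emph{agree on} an open set $E$ if $\cG_1F=\cG_2F$ in $E$ whenever $\supp F\subset E$.
\end{definition}

Green operators can be restricted to smaller balls and transported by bi-Lipschitz maps. Each differs from the Dirichlet Green operator by a symmetric operator whose range consists of solutions, and the kernel of that difference solves the equation in each variable. Consequently $\cG$ extends continuously from $H^{-1}_{\rm comp}$ to $H^1_{\rm loc}$, and its kernel $G$ obeys the usual local bounds
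\begin{equation}\label{eq:Gbounds}
\abs{\nabla G}\leq K\abs{x-y}^{1-d}\ \ (A\text{ Lipschitz}),\qquad
\abs{\partial^\alpha G}\leq K_\alpha\abs{x-y}^{2-d-\abs\alpha}\ \ (A\text{ smooth},\ d\geq3).
\end{equation}

\begin{theorem}\label{thm:local}
Let $A_1,A_2$ be real finite conductivities in a ball $U$, with Green operators $\cG_1,\cG_2$. Suppose that both the conductivities and the Green operators agree on an open set $E\subset U$. Let $p\in U$ lie on the boundary of a ball contained in $E$.
\begin{enumerate}[\rm(i)]
\item If $A_j=\sigma_jS$ with $S$ smooth and positive definite and $\sigma_j$ scalar and Lipschitz, then $A_1=A_2$ near $p$.
\item If $d\geq3$ and $A_1,A_2$ are smooth, then $\Psi_*A_1=A_2$ near $p$ for a diffeomorphism $\Psi$ between neighborhoods of $p$ that is the identity on $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections~\ref{sec:proofi} and~\ref{sec:proofii}.
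\end{proof}

\begin{corollary}\label{cor}
Let $d\geq2$, let $S$ be smooth, real, and positive definite near $\overline\Omega$, and let $\sigma_1,\sigma_2$ be positive Lipschitz functions on $\overline\Omega$. If $\Lambda(\sigma_1S)=\Lambda(\sigma_2S)$, then $\sigma_1=\sigma_2$.
\end{corollary}
\begin{proof}
See Section~\ref{sec:proofcor}.
\end{proof}

\section{Operator inequalities and continuation of Green operators}

We first combine the monotonicity inequalities of \cite{GJZ} into the form that we need.

\begin{lemma}\label{lem:ineq}
Let $A$ be a conductivity, let $B\subseteq U\subseteq\overline\Omega$ be measurable, and let $c_0>0$. Suppose that $\pm(A-A_0)\geq c_0\chi_BI$ in $U$, for one choice of sign. Then there are $c,K>0$ with
\[
\pm\bigl(\Lambda(A_0)-\Lambda(A)\bigr)\geq cQ_B-KQ_{\Omega\setminus U}.
\]
\end{lemma}
\begin{proof}
Write $u=u_f$ and $w=v-u$. By \eqref{eq:var},
\[
\inner{f,(\Lambda(A)-\Lambda(A_0))f}=\max_{v\in\mathscr H_A}\int_\Omega J\di x,\qquad J=A_0[\nabla v]-A[\nabla v]-A_0[\nabla w].
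\]
For the upper sign, $U\cap C_0$ is a null set and
\[
J\leq\begin{cases}-c\abs{\nabla w}^2-c\chi_B\abs{\nabla u}^2&\text{in }U,\\
-c\abs{\nabla w}^2+K\abs{\nabla u}^2&\text{in }\Omega\setminus(U\cup C_0),\\
K\abs{\nabla u}(\abs{\nabla u}+\abs{\nabla w})&\text{in }C_0.\end{cases}
\]
The integral of $J$ does not depend on the values of $v$ inside $C_0$. By Sobolev extension we may therefore assume $\norm{\nabla w}_{L^2(C_0)}\leq K\norm{\nabla w}_{L^2(\Omega\setminus C_0)}$, and Young's inequality gives the claim.

For the lower sign, $U\cap C_\infty$ is a null set. Choose $w\in H^1_0(\Omega)$ with $\nabla w=-\nabla u$ in $C_\infty$ and $\norm{\nabla w}_{L^2(\Omega)}\leq K\norm{\nabla u}_{L^2(C_\infty)}$. The claim follows from
$J\geq c\chi_B\abs{\nabla u}^2-K\chi_{\Omega\setminus U}\abs{\nabla u}^2-K\abs{\nabla w}^2$.
\end{proof}

\begin{proposition}\label{prop:green}
Let $A_0$ have the UCP and let {\rm(3)} hold for a compact set $C\subset\Omega$. Let $E\subseteq\overline\Omega\setminus(C\cup D)$ be relatively open, connected, and meet $\Gamma$. In every ball $U\Subset\Omega\setminus C$ in which $A_D$ and $A_0$ are real and finite, they have Green operators that agree on $E\cap U$.
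\end{proposition}
\begin{proof}
By (3) and polarization, there is a bounded self-adjoint operator $M$ on $L^2(C)^d$ with
\begin{equation}\label{eq:factor}
\inner{f',(\Lambda(A_D)-\Lambda(A_0))f}=\inner{\nabla u_{f'},M\nabla u_f}_{L^2(C)}.
\end{equation}
A \emph{source} $F$ will be either a current in $L^2_\diamond(\Gamma)$ or a function in $L^2((E\cap\Omega)\cup U)$, and $(F,v)$ denotes the corresponding inner product. Let $\cN_DF$ and $\cN_0F$ solve the weak problems for $A_D$ and $A_0$ with right-hand side $(F,v)$. Define $w_F\in H^1_\diamond(\Omega)$ by
\[
\int_\Omega A_0\nabla w_F\cdot\overline{\nabla v}\di x=\inner{M\nabla\cN_0F,\nabla v}_{L^2(C)},\qquad v\in H^1_\diamond(\Omega).
\]
Then $(F',w_F)=\inner{\nabla\cN_0F',M\nabla\cN_0F}_{L^2(C)}$. With $z_F=\cN_DF-\cN_0F-w_F$, the form $(F',z_F)$ is thus Hermitian. Moreover, $z_F$ solves the homogeneous equation in $E\cap\Omega$, has zero flux on $E\cap\partial\Omega$, and has mean zero on $\Gamma$.

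If $F$ is a current, \eqref{eq:factor} says that $z_F|_\Gamma=0$, so $z_F=0$ in $E$ by the UCP. If $F$ is an interior source supported in $E$, symmetry now gives $(f',z_F)=0$ for all currents $f'$. Again $z_F|_\Gamma=0$, and $z_F=0$ in $E$. The operators $F\mapsto\re\cN_DF$ and $F\mapsto\re(\cN_0F+w_F)$ on $L^2(U;\R)$ have the required properties.
\end{proof}

\section{Extension of product solutions}\label{sec:ext}

For $j=1,2$, let $P_j=g_j^{kl}\partial_k\partial_l+b_j\cdot\nabla$, where $g_j$ is a smooth Riemannian metric and $b_j$ is bounded and measurable. Following \cite{OAI}, a \emph{product solution} is a function $H(x,y)$ of class $H^2_{\rm loc}$ with $P_1^xH=P_2^yH=0$. Since $P_1^x+P_2^y$ is elliptic, product solutions are $C^1$, satisfy interior estimates, and have the unique continuation property.

Call a smooth function $\phi$ a \emph{weight} for $P_j$ on a compact set if, on that set, $\mathrm d\phi\neq0$ and
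\[
\Hess\phi(e,e)+\Hess\phi(v,v)>0\quad\text{for }e=\nabla\phi/\abs{\nabla\phi}\text{ and all unit }v\perp e.
\]
This is H\"ormander's bracket condition, and it may be checked in any metric conformal to $g_j$. By \cite[Theorem 8.3.1]{Hor}, for $u\in H^2$ supported in the compact set and large $\lambda$,
\begin{equation}\label{eq:carleman}
\lambda^3\norm{e^{\lambda\phi}u}_{L^2}^2+\lambda\norm{e^{\lambda\phi}\nabla u}_{L^2}^2\leq K\norm{e^{\lambda\phi}P_ju}_{L^2}^2.
\end{equation}
The constants are uniform under small smooth perturbations of $g_j$, with $b_j$ in a bounded set.

Write $\norm\cdot_X$ for the norm of $L^2(X)$. For open sets $X_0,X'\subseteq X$, we say that $(X_0,X',X)$ has \emph{exponent} $\theta\in(0,1)$ for $P_j$ if all solutions in $L^2(X)$ satisfy $\norm u_{X'}\leq K\norm u_{X_0}^\theta\norm u_X^{1-\theta}$.

\begin{lemma}\label{lem:cross}
Let $(X_0,X',X)$ and $(Y_0,Y',Y)$ have exponents $\theta_1$ and $\theta_2$ for $P_1$ and $P_2$, with $\theta_1+\theta_2>1$. Let $H$ be a product solution on $(X_0\times Y)\cup(X\times Y_0)$ with $L^2$-norm $M<\infty$. Then there is a product solution on $X'\times Y'$, of $L^2$-norm at most $KM$, that equals $H$ on $(X_0\cap X')\times(Y_0\cap Y')$.
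\end{lemma}
\begin{proof}
Let $\iota$ be the restriction map from the Hilbert space of $P_1$-solutions in $L^2(X)$ to $L^2(X_0)$. For $k\geq0$, let $\Pi_k$ be the spectral projection of $\iota^*\iota$ for $(4^{-k-1},4^{-k}]$. Applying $(\iota^*\iota)^{-1}\Pi_k\iota^*$ in the variable $x$ to $H|_{X_0\times Y}$ gives a product solution $H_k$ on $X\times Y$, which equals $\Pi_kH$ on $X\times Y_0$. Hence
\[
\norm{H_k}_{X_0\times Y_0}\leq2^{-k}M,\quad\norm{H_k}_{X\times Y_0}\leq M,\quad\norm{H_k}_{X_0\times Y}\leq M,\quad\norm{H_k}_{X\times Y}\leq2^{k+1}M.
\]
Interpolating first in $x$ and then in $y$, with H\"older's inequality, we get $\norm{H_k}_{X'\times Y'}\leq K2^{k(1-\theta_1-\theta_2)}M$. So $\sum_kH_k$ converges on $X'\times Y'$. On $X_0\times Y_0$ its sum is $H$.
\end{proof}

A smooth function $\psi(x,y)$ is \emph{admissible} at a point if $\mathrm d_x\psi\neq0$, $\mathrm d_y\psi\neq0$, and the following holds there for some $\mu>0$ and the product of two metrics conformal to $g_1$ and $g_2$:
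\begin{equation}\label{eq:adm}
\Hess\psi(v,v)>\mu\abs{v^\perp}^2-\tfrac\mu4\abs v^2,\qquad v=(v_1,v_2)\neq0.
\end{equation}
Here $v^\perp=(v_1^\perp,v_2^\perp)$ consists of the components orthogonal to $\nabla_x\psi$ and $\nabla_y\psi$.

\begin{proposition}\label{prop:hartogs}
Let $O\subset\R^{2d}$ be open and $Z=\{z\in O\mid f_1(z)\leq0,\dots,f_k(z)\leq0\}$ with $f_i$ smooth. Let $\psi$ be smooth near $Z$, and put $Z_t=Z\cap\{\psi\leq t\}$. Assume that $Z\cap\{\psi\geq a\}$ is compact. At each point of this set, assume that $\psi$ is admissible and that $\mathrm df_i$ is not a non-positive multiple of $\mathrm d\psi$ whenever $f_i=0$. Then every product solution on $O\setminus Z$ extends to $O\setminus Z_a$.

Suppose also that a sequence of pairs of operators converges to $(P_1,P_2)$, the metrics smoothly and the first-order coefficients uniformly. Then a corresponding locally uniformly bounded sequence of product solutions has, from some index on, locally uniformly bounded extensions.
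\end{proposition}
\begin{proof}
\emph{Local step.} Let $\psi$ be admissible at $z=(x_0,y_0)$, say with $\psi(z)=0$, and let $H$ be a product solution on $\{\psi>0\}$ near $z$. In normal coordinates put
\[
\phi_1(v_1)=\mathrm d_x\psi(v_1)+\tfrac\mu2\abs{v_1^\perp}^2-\tfrac\mu6\abs{v_1}^2,
\]
and define $\phi_2$ in the same way. These are weights on closed balls of some small radius $s$ about $x_0$ and $y_0$. By \eqref{eq:adm}, after decreasing $s$ we have there
\[
\psi\geq\phi_1+\phi_2+2c\bigl(\abs{x-x_0}^2+\abs{y-y_0}^2\bigr).
\]
Let $\widetilde\phi_1=\phi_1+c\abs{x-x_0}^2$, and take $t>0$ much smaller than $cs^2$. By compactness there is $t'\in(0,t)$ such that $\phi_1\geq t'$ implies $\widetilde\phi_1>t$. For small $\delta>0$ set
\[
X=B(x_0,s)\cap\{\widetilde\phi_1>-t\},\quad X_0=B(x_0,s)\cap\{\widetilde\phi_1>t\},\quad X'=B(x_0,\tfrac s2)\cap\{\phi_1>-\delta\}.
\]
Choose $\chi\in C_c^\infty(X\cap\{\phi_1<t'+\delta\})$ equal to one near $\{\abs{x-x_0}\leq\frac s2,\ \widetilde\phi_1\geq\delta-t,\ \phi_1\leq t'\}$. Then $\chi=1$ on $X'\setminus X_0$, and $\phi_1\leq\delta-t$ on $\supp\nabla\chi\setminus X_0$. For a solution $u$, apply \eqref{eq:carleman} to $\chi u$ and use Caccioppoli's inequality:
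\[
e^{-\lambda\delta}\norm u_{X'}\leq K\bigl(e^{\lambda(t'+\delta)}\norm u_{X_0}+e^{-\lambda(t-2\delta)}\norm u_X\bigr).
\]
Optimizing in $\lambda$ gives the exponent $(t-3\delta)/(t+t'-\delta)$, which exceeds $\frac12$ for small $\delta$.

Define $Y,Y_0,Y'$ likewise. The set $(X_0\times Y)\cup(X\times Y_0)$ is relatively compact in $\{\psi>0\}$, so Lemma~\ref{lem:cross} gives a product solution $H_z$ on $X'\times Y'$. The ray from $z$ in the direction $(\nabla\phi_1(x_0),\nabla\phi_2(y_0))$ stays in $(X'\times Y')\cap\{\psi>0\}$ until it has entered $X_0\times Y_0$. Unique continuation along it gives $H_z=H$ on $N_z\cap\{\psi>0\}$, for a small ball $N_z$ about $z$.

\emph{Global step.} Suppose that $H$ has been extended to $O\setminus Z_t$ with $t>a$; for large $t$ nothing needs to be done. For $z\in Z\cap\{\psi=t\}$, take $H_z$ and $N_z$ as above. If $N_z$ is small, each non-empty set $N_z\cap\{f_i>0\}$ is connected and meets $\{\psi>t\}$, by the hypothesis on $\mathrm df_i$. Hence $H_z=H$ on all of $N_z\setminus Z_t$.

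Shrink the balls by a factor three. If two shrunken balls meet, the smaller lies in both original balls and meets $\{\psi>t\}$, so the two extensions agree on it. By compactness, $H$ extends to $O\setminus Z_{t''}$ for some $t''<t$. The extensions are unique by the same local argument, so they also pass to decreasing limits of $t$. We thus reach $t=a$.

Admissibility is an open condition, so this applies to all late members of a convergent sequence. At each $z$, the weights and sets chosen for the limit work with uniform constants for all but finitely many members. The same continuity argument in $t$ then propagates local uniform boundedness.
\end{proof}

\section{The mixed kernel at a fixed distance from the diagonal}

From here to the end of Section~\ref{sec:proofii} we are in the setting of Theorem~\ref{thm:local}. Write $L_j=\nabla\cdot A_j\nabla$, and let $G_j$ be the kernel of $\cG_j$.

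In case (i), put $P_j=\sigma_j^{-1}L_j$. Then $g_1=g_2=S^{-1}$ and $b_1-b_2=S\nabla\log(\sigma_1/\sigma_2)$.

In case (ii) we pass to harmonic coordinates. The vectors $\nabla_xG_2(p,y)$, $y\in E\setminus\{p\}$, span $\R^d$. Indeed, if $v\cdot\nabla_xG_2(p,\cdot)$ vanishes there, then it vanishes off $p$ by unique continuation. It is locally integrable and $L_2$ maps it to $\partial_v\delta_p$, so $v=0$. Hence we can choose $y_1,\dots,y_d\in E$ such that the maps $\Psi_j=(G_j(\cdot,y_k))_{k=1}^d$ are charts at $p$. They agree on $E$. Replace $A_j$ and $\cG_j$ by their push-forwards under $\Psi_j$. It now suffices to prove $A_1=A_2$ near $p$, since we may then take $\Psi=\Psi_2^{-1}\circ\Psi_1$. The coordinate functions are solutions, so $\nabla\cdot A_j=0$. With $P_j=(d/\tr A_j)L_j$ we have $b_j=0$ and $\tr g_j^{-1}=d$.

In both cases, make a linear change of variables so that $g_j(p)=I$. Then magnify by a factor $1/\epsilon$, multiplying the kernels by $\epsilon^{d-2}$. We can place the origin so that $\abs p=1$ and $B_1\subset E$, and so that, as $\epsilon\to0$ along a sequence:
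\begin{itemize}
\item the domain exhausts $\R^d$, and $E$ eventually contains each compact subset of $\{x\cdot p<1\}$;
\item on compact sets, $g_j\to I$ smoothly and $b_j\to0$ uniformly;
\item in case (ii), the bounds \eqref{eq:Gbounds} hold uniformly on compact sets.
\end{itemize}
We will show that $A_1=A_2$ in $B_{3/2}$ for one sufficiently small $\epsilon$.

A \emph{mixed kernel} is a product solution $H$, on an open set off the diagonal, that equals $G_2$ where $x\in B_1$ and $G_1$ where $y\in B_1$. These two formulas are compatible, so $H$ can always be extended by them. We write
\[
W=H-G_2,\qquad\cO(R,r)=\{\,(x,y)\in B_R\times B_R\mid\abs{x-y}>r\,\}.
\]
For $r<1\leq R$ the set $\cO(R,r)$ is connected, so it carries at most one mixed kernel. Let $\mathsf S(R,r,M)$ be the statement that this kernel exists and satisfies $\abs W\leq M$.

\begin{proposition}\label{prop:start}
Fix $0<r<1$. For all small $\epsilon$, $\mathsf S(5,r,M_\epsilon)$ holds with some $M_\epsilon<\infty$. In case {\rm(ii)} we can take $M_\epsilon\to0$.
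\end{proposition}
\begin{proof}
Let $a=r/100$, $R_1=5/a$, and $z=-R_1p$. For $L\gg R_1$ consider
\begin{gather*}
X_0=B(-\tfrac32Lp,\tfrac L4),\qquad X'=\{L<\abs x<2L\},\qquad X=\{\tfrac L2<\abs x<4L\},\\
Y_0=B(z,R_1),\qquad Y'=B(z,2R_1),\qquad Y=B(z,\tfrac L4).
\end{gather*}
For small $\epsilon$, scaling and a chain of three-ball inequalities give the first triple an exponent $\theta_1>0$ that depends only on $d$. For $\beta>0$, the function $\abs{y-z}^{-\beta}$ is a weight for the Laplacian on any annulus about $z$, hence also for $P_2$ if $\epsilon$ is small. Cutting off between the radii $R_1/4$ and $R_1/2$, and beyond $L/8$, gives the second triple the exponent
\[
\theta_2=\frac{(2R_1)^{-\beta}-(L/8)^{-\beta}}{(R_1/4)^{-\beta}-(L/8)^{-\beta}},
\]
which tends to $8^{-\beta}$ as $L\to\infty$. Fix $\beta$ and then $L$ so that $\theta_1+\theta_2>1$.

For small $\epsilon$ we have $X_0,Y_0\subset E$. Apply Lemma~\ref{lem:cross} to the function that is $G_2$ on $X_0\times Y$ and $G_1$ on $X\times Y_0$. By unique continuation the result equals $G_2$ on $X_0\times Y'$, and therefore $G_1$ on $X'\times B_1$. This is a mixed kernel on $X'\times B_{R_1}$. Exchanging the roles gives one on $B_{R_1}\times X'$. We thus have a mixed kernel on $O\setminus Z$, where
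\[
O=\{(x,y)\in B_{2L}\times B_{2L}\mid x\neq y,\ \min(\abs x,\abs y)<R_1\},\qquad Z=O\cap\{1\leq\abs x,\abs y\leq L\}.
\]

Put $x^*=x/\abs x^2$ and $\psi=\abs{x^*-y^*}+\frac a4(\abs{x^*}^2+\abs{y^*}^2)$. If $\abs x,\abs y\geq1$ and $\psi\geq a$, then $\abs{x^*-y^*}\geq a/2$, so $x\neq y$ and $\min(\abs x,\abs y)<R_1$. Thus $Z\cap\{\psi\geq a\}$ is compact. In the variables $(x^*,y^*)$, the function $\psi$ has positive definite Hessian and non-zero partial gradients there. Since inversion is conformal, $\psi$ is admissible for the Laplacian, and for $P_1,P_2$ when $\epsilon$ is small. Each constraint defining $Z$ involves only one of the variables, so Proposition~\ref{prop:hartogs} applies. As $\abs{x^*-y^*}=\abs{x-y}/(\abs x\abs y)$, the extension covers $\cO(6,r/2)$, in which $\cO(5,r)$ is relatively compact.

In case (ii) the extensions are locally bounded uniformly in $\epsilon$, and $(P_1^x+P_2^y)W=(P_2^x-P_1^x)G_2\to0$. Every limit of $W$ is harmonic on $\cO(6,r/2)$ and vanishes for $x\in B_1$. Hence $W\to0$ locally uniformly.
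\end{proof}

Suppose that $H$ is a mixed kernel near the set $\{\abs x\leq t,\ s(x)\leq\abs{x-y}\leq2s(x)\}$, where $t\geq1$ and $s>0$ is continuous. For an $L_2$-solution $u$ near $\overline{B(x,2s(x))}$, define its \emph{transfer}
\begin{equation}\label{eq:T}
Tu(x)=-\int H(x,y)L_2(\chi u)(y)\di y=u(x)-\int W(x,y)L_2(\chi u)(y)\di y.
\end{equation}
Here $\chi\in C_c^\infty(B(x,2s(x)))$ equals one near $\overline{B(x,s(x))}$. Since $L_2^yH=0$, the value does not depend on $\chi$. One cutoff serves for all nearby $x$, so $L_1Tu=0$. Also $Tu=u$ in $B_1$. By unique continuation, $Tu$ does not depend on $s$ or $H$ when $u$ is globally defined. For the same reason $T$ fixes the constants, and in case (ii) all affine functions.

\section{A weighted estimate near the diagonal}

Let $2\leq R\leq3$, $0<r\leq r_*$, and $\tau_0\leq\tau\leq r^{-1/3}$. In this section the large constant $\tau_0$, the small constant $r_*$, and all other constants depend only on $d$, provided $\epsilon$ is small. Define
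\[
\rho(x)=\rho_\tau(x)=10r\exp\bigl(-\tau(\abs x^{-1}-R^{-1})\bigr),\qquad\abs x\geq\tfrac14,
\]
and extend $\rho$ continuously by a constant to $B_{1/4}$. We assume that
\begin{equation}\label{eq:mismatch}
\abs{g_1-g_2}+\abs{\nabla(g_1-g_2)}\leq\rho^3\quad\text{in }B_{R-100r},
\end{equation}
which is trivial in case (i). Let $\widehat g_j=\rho^{-2}g_j$, and let $\omega(x,y)$ be the $\widehat g_2$-distance on the tube
\[
\cT=\{\,\tfrac12<\abs x,\abs y<R,\ 0<\abs{x-y}<3r\,\}.
\]
On $\cT$, $\rho$ means $\rho(x)$. In the next two results, unmarked gradients, Hessians, Laplacians, and their norms refer to $\widehat g_2\oplus\widehat g_2$, and $\perp$ is taken relative to $\omega$.

\begin{lemma}\label{lem:geom}
On $\cT$, the function $\omega$ is smooth, has unit partial gradients, and has positive derivative in the direction $(0,y-x)$. The ratios $\rho(y)/\rho(x)$ and $\rho\omega/\abs{x-y}$ lie in $[0.9,1.1]$. Moreover,
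\begin{equation}\label{eq:geom}
\abs{\Hess\omega}\leq K/\omega,\qquad\abs{\Delta_x\omega-\Delta_y\omega}\leq K\rho^2\omega,\qquad\Hess\omega(v,v)\geq c\tau\rho^2\omega\abs{v^\perp}^2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$. In the coordinates $z\mapsto x+z/\tau$, the metric $(\tau\rho(x))^2\widehat g_2$ is uniformly smooth and uniformly elliptic on the unit ball, and equals $g_2(x)$ at the origin. The point $y$ has coordinate $O(\tau r)$, which is small. This gives all assertions up to and including the first inequality in \eqref{eq:geom}.

For a uniformly smooth metric, both Laplacians of the distance $\omega'$ equal $(d-1)/\omega'-\frac13\omega'\operatorname{Ric}(e,e)+O(\omega'^2)$, where $e$ is the unit tangent at the midpoint. Scaling back, their difference is $O(\tau^3\rho^3\omega^2)$. This is $O(\rho^2\omega)$, because $\rho\omega\leq4r$ and $\tau^3r\leq1$.

Let $\phi=\abs x^{-1}$. The sectional curvature of $\widehat g_2$ on a plane $\Pi$ is
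\[
\rho^2\bigl(\sec_{g_2}(\Pi)-\tau\tr_\Pi\Hess_{g_2}\phi-\tau^2\abs{(\nabla_{g_2}\phi)_{\Pi^\perp}}_{g_2}^2\bigr).
\]
In the Euclidean metric, the trace is $\abs x^{-3}(1-3\alpha^2)$ and the squared norm is $\abs x^{-4}\alpha^2$, where $\alpha$ is the length of the component of $x/\abs x$ normal to $\Pi$. The trace plus twelve times the squared norm is therefore at least $4^{-3}$ for $\frac14\leq\abs x\leq4$, and a positive lower bound persists for small $\epsilon$. For $\tau\geq\tau_0$, the curvature along the geodesic from $x$ to $y$ is thus at most $-\kappa$, where $\kappa=c\tau\rho^2$.

Let $J$ be the normal Jacobi field with end values $v_1^\perp,v_2^\perp$. The second variation formula gives
\[
\Hess\omega(v,v)\geq\int_0^\omega\bigl(\abs{J'}^2+\kappa\abs J^2\bigr)\geq\tfrac14\kappa\omega\abs{v^\perp}^2.
\]
The last step uses $\max\abs J^2\leq\frac2\omega\int\abs J^2+2\omega\int\abs{J'}^2$ and $\kappa\omega^2\leq1$.
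\end{proof}

At points of $\cT$ with $\omega\geq\frac12$ we have $\rho\leq7r$, and therefore
\begin{equation}\label{eq:inside}
\abs x\leq R-c/\tau\leq R-200r.
\end{equation}
In particular \eqref{eq:mismatch} is available there. The next estimate requires no boundary condition on $\{\omega=1\}$.

\begin{proposition}\label{prop:energy}
There is an integer $N=N(d)\geq2$ with the following property. If $u\in H^2_{\rm loc}(\cT\cap\{\omega>\frac12\})$ and $\supp u\cap\{\omega\geq1\}$ is compact in $\cT$, then, with respect to Lebesgue measure,
\[
\norm u_{\{\omega>2\}}\leq K\bigl(\norm{\rho^{-N}P_1^xu}_{\{\omega>1\}}+\norm{\rho^{-N}P_2^yu}_{\{\omega>1\}}\bigr).
\]
\end{proposition}
\begin{proof}
Put
\[
w=(\rho(x)\rho(y))^{(d-2)/2}u,\qquad e=\abs{\nabla w}^2+w^2/\omega^2,\qquad f=\rho^d(\abs{P_1^xu}+\abs{P_2^yu}).
\]
The factor in $w$ cancels the first-order term created by the conformal change, at the cost of a potential of size $O(\tau^2\rho^2)$. Since $\tau^2\rho\omega\leq1$,
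\begin{equation}\label{eq:eqw}
\abs{\Delta^x_{\widehat g_1}w}+\abs{\Delta^y_{\widehat g_2}w}\leq K(f+\rho\abs{\nabla w}+\tau^2\rho^2\abs w)\leq K(f+\rho e^{1/2}).
\end{equation}

We use the Rellich identity for a metric $\mathbf h$ of any signature, with Laplacian $\Box$. If $V$ and $\xi$ are the $\mathbf h$-gradients of $\omega$ and $w$, and $\Theta=\Theta(\omega)$, then
\begin{multline}\label{eq:rellich}
\operatorname{div}_{\mathbf h}\bigl(\Theta\,(Vw)\xi-\tfrac12\Theta\,\mathbf h(\xi,\xi)V\bigr)=\Theta'\bigl((Vw)^2-\tfrac12\mathbf h(\xi,\xi)\mathbf h(V,V)\bigr)\\
+\Theta\bigl((Vw)\Box w+\Hess_{\mathbf h}\omega(\xi,\xi)-\tfrac12\mathbf h(\xi,\xi)\Box\omega\bigr).
\end{multline}
Take $\Theta=(\omega-1)_+^N$, so that $\Theta'\geq N\Theta/\omega$. The constants below do not depend on $N$.

\emph{Tangential derivatives.} Define $\mathbf h$ by
\[
\mathbf h^{-1}=\abs{\mathrm d_x\omega}_{\widehat g_1}^{-2}\,\widehat g_1^{-1}\oplus(-\widehat g_2^{-1}).
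\]
Then $\mathbf h(V,V)=0$ exactly. By \eqref{eq:mismatch} and the first bound in \eqref{eq:geom}, on $\{\omega\geq1\}$ the metric $\mathbf h$ differs from $\widehat g_2\oplus(-\widehat g_2)$ by $O(\rho^3)$, together with one covariant derivative. The latter metric has the same connection as $\widehat g_2\oplus\widehat g_2$. Hence \eqref{eq:geom} and \eqref{eq:eqw} give
\[
\Hess_{\mathbf h}\omega(\xi,\xi)\geq c\tau\rho^2\omega\abs{(\nabla w)^\perp}^2-K\rho^3e,\qquad\abs{\Box\omega}\leq K\rho^2\omega,\qquad\abs{\Box w}\leq K(f+\rho e^{1/2}).
\]
Integrate \eqref{eq:rellich}, and use $\abs{(Vw)\Box w}\leq(Vw)^2/(2\omega)+\omega(\Box w)^2/2$ and $\tau\rho^2\omega^2\leq1$. We obtain
\begin{equation}\label{eq:tang}
\tau\int\Theta\rho^2\omega\bigl((Vw)^2+\abs{(\nabla w)^\perp}^2\bigr)\leq K\int\Theta\omega(\rho^2e+f^2).
\end{equation}
The integrals may be taken in the volume of $\widehat g_2\oplus\widehat g_2$, which is comparable to that of $\mathbf h$.

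\emph{The radial derivative.} Fix $x$, and let $w_\omega$ be the derivative of $w$ along $\nabla_y\omega$. Apply \eqref{eq:rellich} in $y$ alone, with the metric $\widehat g_2$ and with $\Theta$ replaced by $\int_1^\omega t\Theta(t)\di t\leq\omega^2\Theta/N$. This gives
\begin{equation}\label{eq:rad}
\int\Theta\omega w_\omega^2\leq\int\Theta\omega\abs{(\nabla_yw)^\perp}^2+\frac KN\int\Theta\omega(e+\omega^2f^2).
\end{equation}
Integrating $\operatorname{div}_y(\Theta w^2\nabla_y\omega)$ and using $\Delta_y\omega\geq0$, we also get $N\int\Theta w^2/\omega\leq2\int\Theta\abs{ww_\omega}$. Hence
\begin{equation}\label{eq:hardy}
\int\Theta w^2/\omega\leq\int\Theta\omega w_\omega^2.
\end{equation}

Multiply \eqref{eq:rad} and \eqref{eq:hardy} by $\rho(x)^2$ and integrate in $x$. Since $\abs{\nabla w}^2\leq K((Vw)^2+\abs{(\nabla w)^\perp}^2+w_\omega^2)$ and $\rho\omega\leq1$, these inequalities and \eqref{eq:tang} yield
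\[
\int\Theta\rho^2\omega e\leq K\Bigl(\frac1\tau+\frac1N\Bigr)\int\Theta\rho^2\omega e+K\int\Theta\omega f^2.
\]
Fix $N$ and $\tau_0$ so large that the first term is absorbed. The volume density is comparable to $\rho^{-2d}$, so
\[
\int\Theta\rho^{-2}\omega^{-1}u^2\di x\di y\leq K\int\Theta\omega\bigl(\abs{P_1^xu}+\abs{P_2^yu}\bigr)^2\di x\di y.
\]
Finally, $\rho^2\omega\leq1$ and $\Theta\omega\leq\rho^{-2N}$ on $\{\omega>1\}$.
\end{proof}

\begin{proposition}\label{prop:step}
Under \eqref{eq:mismatch}, a mixed kernel on $\cO(R,r)$ extends to a mixed kernel on
\[
\cO_\tau=\{\,(x,y)\in B_R\times B_R\mid\abs{x-y}>\min(r,3\rho_\tau(x))\,\}.
\]
On $\cO_\tau\setminus\cO(R,r)$ it satisfies $\abs W\leq Kr^{-2}\rho^{-d}(I_1+I_2)$, where
\[
I_1=\sup_{\rho/2\leq\abs{x-y}\leq3r}\rho^{-N}\abs{P_1^xG_2},\qquad I_2=\sup_{r<\abs{x-y}<3r}\rho^{-N}\abs W,
\]
and both suprema are restricted to $1\leq\abs x\leq R-100r$.
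\end{proposition}
\begin{proof}
Let $O$ be $B_R\times B_R$ without the diagonal, and $Z=O\cap\{\abs{x-y}\leq r,\ \abs x\geq1,\ \abs y\geq1\}$. The kernel is given on $O\setminus Z$. By \eqref{eq:inside}, the set $Z\cap\{\omega\geq\frac12\}$ is compact. On it, $\omega$ is admissible for $\widehat g_1\oplus\widehat g_2$, because replacing $\widehat g_2$ by $\widehat g_1$ perturbs the last inequality in \eqref{eq:geom} only by $O(\rho^3)\abs v^2$. The condition on the constraint $\abs{x-y}\leq r$ follows from Lemma~\ref{lem:geom}. Proposition~\ref{prop:hartogs} therefore extends $H$ across $Z\cap\{\omega>\frac12\}$.

We have $P_1^xW=-P_1^xG_2$ and $P_2^yW=0$, and $W=0$ for $\abs x<1$. Apply Proposition~\ref{prop:energy} to $\chi(\abs{x-y}/r)W$, where $\chi=1$ on $[0,2]$ and $\chi=0$ on $[\frac52,\infty)$. Interior estimates on balls of radius $r/10$ control the gradient of $W$ in the commutator. We obtain
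\[
\norm W_{\{\omega>2,\ \abs{x-y}<2r\}}\leq Kr^{-2}(I_1+I_2).
\]
The interior $L^2$--$L^\infty$ estimate on balls of radius $\rho/10$ in $\R^{2d}$ finishes the proof.
\end{proof}

Both parts of Theorem~\ref{thm:local} also use the rigidity of conformal Killing tensors. Let $\pi$ be the projection of polynomials in $\xi\in\R^d$ onto harmonic polynomials, along the multiples of $\abs\xi^2$. For a function $q(x,\xi)$ that is a homogeneous harmonic polynomial of degree $\ell$ in $\xi$, put $\cD q=\pi(\xi\cdot\nabla_xq)$.

\begin{lemma}\label{lem:killing}
Let $d\geq3$, $k\geq0$, and $1\leq t\leq3$. If $q\in H^{k+1}(B_t)$ vanishes in $B_1$, then $\norm q_{H^{k+1}(B_t)}\leq K\norm{\cD q}_{H^k(B_t)}$, with $K=K(d,k,\ell)$.
\end{lemma}
\begin{proof}
The symbol $q\mapsto\pi((\zeta\cdot\xi)q)$ is injective for every complex $\zeta\neq0$. Indeed, $\abs\xi^2$ is irreducible for $d\geq3$ and divides no non-zero harmonic polynomial. For homogeneous first-order operators with constant coefficients and this property, Smith's theorem \cite{Smith} states that $\norm q_{H^1}\leq K(\norm{\cD q}_{L^2}+\norm q_{L^2})$ on a ball, and that the null space consists of polynomials. By compactness, the last term can be dropped for functions that vanish on the concentric ball of one third the radius. Rescale, and apply the result to the derivatives of $q$.
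\end{proof}

\section{Proof of Theorem~\ref{thm:local}(i)}\label{sec:proofi}

\subsection*{A polynomial bound}
Fix a small $r_0=r_0(d)$. By Proposition~\ref{prop:start} and \eqref{eq:Gbounds}, for small $\epsilon$ there is $M_0$ such that $\mathsf S(3,r_0,M_0)$ holds and
\[
\abs{P_1^xG_2}=\abs{(b_1-b_2)\cdot\nabla_xG_2}\leq M_0\abs{x-y}^{1-d}\quad\text{in }B_3\times B_3.
\]
Use Proposition~\ref{prop:step} with $\tau=r^{-1/3}$ and $r\leq r_0$. We have $\rho\geq re^{-\tau}$ for $\abs x\geq1$, and $3\rho\leq e^{-\delta\tau/9}$ for $\abs x\leq R-\delta$. With $n=N+2d+3$, $M\geq M_0$, and $0<\delta\leq\frac12$, this gives
\begin{equation}\label{eq:stepi}
\mathsf S(R,r,M)\quad\Longrightarrow\quad\mathsf S(R-\delta,e^{-\delta\tau/9},Me^{n\tau}).
\end{equation}

First iterate \eqref{eq:stepi} with $r_{k+1}=r_k^2$ and $\delta_k=r_k^{1/6}$. For small $r_0$ we have $\exp(-r_k^{-1/6}/9)\leq r_{k+1}$ and $\sum\delta_k\leq1$. We obtain $\mathsf S(2,r_{k+1},M_0\exp(2nr_k^{-1/3}))$ for all $k$, and hence $\mathsf S(2,r,M_0\exp(2nr^{-1/3}))$ for all $r\leq r_0$.

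Now apply \eqref{eq:stepi} once more, with $R=2$ and $\delta=\frac12$. This gives $\mathsf S(\frac32,e^{-\tau/18},M_0e^{3n\tau})$ for all large $\tau$. Thus $H$ is defined off the diagonal of $B_{3/2}\times B_{3/2}$, and $\abs H\leq K\abs{x-y}^{-54n}$. The exponent depends only on $d$.

\subsection*{Removing the multipoles}
Suppose that, for an integer $k$ with $d-1\leq k\leq54n$,
\begin{equation}\label{eq:order}
\abs{H(x,y)}\leq K\abs{x-y}^{-k-1/2}\quad\text{locally uniformly in }B_{3/2}\times B_{3/2}.
\end{equation}
We show that the same holds with $k-1$ in place of $k$. Write $g=g_1=g_2$.

We begin with the classical expansion at an isolated singularity, cf.\ \cite{Bers}. Fix $x$, and let $P^0=g^{ij}(x)\partial_{h_i}\partial_{h_j}$. By interior $H^2$-estimates, $P^0H(x,x+h)=(P^0-P_2^y)H$ has $L^2$-mean $O(s^{-k-3/2})$ on the shell $s<\abs h<2s$. After a linear change of variables $P^0$ is the Laplacian. Its indicial roots are integers, and so have distance at least $\frac12$ from $-k+\frac12$. Variation of constants in each spherical harmonic therefore gives a function with the same image under $P^0$ and with $L^2$-mean $O(s^{-k+1/2})$. The difference is $P^0$-harmonic in a punctured ball. Its Laurent expansion and \eqref{eq:order} give
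\begin{equation}\label{eq:laurent}
H(x,x+h)=Y(x,h)+O(\abs h^{-k+1/2})
\end{equation}
in $L^2$-mean on shells, locally uniformly in $x$. Here $Y(x,\cdot)$ is $P^0$-harmonic and homogeneous of degree $-k$. It is continuous in $x$, as a locally uniform limit of $H_s(x,\cdot)$, where $H_s(x,h)=s^kH(x,x+sh)$.

Subtracting the two equations for $H$ gives
\begin{multline*}
2g^{ij}(x)\partial_{x_i}\partial_{h_j}H_s+\frac{g^{ij}(x+sh)-g^{ij}(x)}s\partial_{h_i}\partial_{h_j}H_s+\bigl(b_1(x)+b_2(x+sh)\bigr)\cdot\nabla_hH_s\\
=sg^{ij}(x)\partial_{x_i}\partial_{x_j}H_s+b_1(x)\cdot s\nabla_xH_s.
\end{multline*}
By interior gradient estimates, $\nabla_hH_s$ and $s\nabla_xH_s$ are bounded on compact subsets of $\{h\neq0\}$. They thus converge weak-$*$ to $\nabla_hY$ and $0$. Also $b_2(x+sh)\to b_2(x)$ in $L^1_{\rm loc}$. Letting $s\to0$, we get in distributions
\begin{equation}\label{eq:transport}
2g^{ij}\partial_{x_i}\partial_{h_j}Y+(h\cdot\nabla g^{ij})\partial_{h_i}\partial_{h_j}Y+(b_1+b_2)\cdot\nabla_hY=0.
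\end{equation}

Let $\mathsf E$ be the fundamental solution of the Laplacian. There is a unique representation $Y(x,h)=(q(x,\partial)\mathsf E)(g(x)^{1/2}h)$, with $q(x,\cdot)$ harmonic and homogeneous of degree $\ell=k-d+2\geq1$. Testing \eqref{eq:transport} in $h$ yields
\[
\pi\bigl(\xi\cdot g^{-1/2}\nabla_xq\bigr)=\mathsf B(x)q,\qquad\abs{\mathsf B}\leq K(d,\ell)\bigl(\abs{\nabla g}+\abs{b_1}+\abs{b_2}\bigr).
\]
The left-hand side has injective symbol, so $q\in H^1_{\rm loc}$. Moreover $q=0$ in $B_1$, where $H=G_2$.

If $d\geq3$, then $\abs{\cD q}\leq o(1)(\abs{\nabla q}+\abs q)$ as $\epsilon\to0$. Only finitely many $\ell$ occur, in a range that depends on $d$ alone. So Lemma~\ref{lem:killing} gives $q=0$ in $B_{3/2}$, provided $\epsilon$ was chosen small.

If $d=2$, write $q=\re(\gamma(x)(\xi_1-\mathrm i\xi_2)^\ell)$. The system then says that $\abs{\overline\partial\gamma}\leq K\abs\gamma$ in isothermal coordinates. By the similarity principle \cite{Vekua}, $\gamma$ is locally a holomorphic function times a non-vanishing factor. Again $q=0$.

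Thus $Y=0$. Interior estimates in $y$ turn \eqref{eq:laurent} into \eqref{eq:order} with $k-1$ in place of $k$.

\subsection*{Conclusion}
By descending induction, $\abs H\leq K\abs{x-y}^{3/2-d}$ locally. Let $u$ be an $L_2$-solution near $x\in B_{3/2}$. We may use \eqref{eq:T} with arbitrarily small $s$. Since $T1=1$ and $\abs{L_2(\chi(u-u(x)))}\leq K/s$,
\[
\abs{Tu(x)-u(x)}\leq Ks^{3/2-d}s^{-1}s^d\to0.
\]
Hence every local $L_2$-solution is an $L_1$-solution, and so $(b_1-b_2)\cdot\nabla u=0$ almost everywhere. On a small ball, the solutions whose boundary values are the coordinate functions have linearly independent gradients. Therefore $b_1=b_2$, and $\sigma_1/\sigma_2$ is constant in $B_{3/2}$. It equals one in $B_1$. \qed

\section{Proof of Theorem~\ref{thm:local}(ii)}\label{sec:proofii}

Here \eqref{eq:mismatch} must be proved along with the extension. All constants in this section are independent of $\epsilon$, once it is small.

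\begin{lemma}\label{lem:rigid}
Fix $m\geq2$. There is $K=K_m$ such that the following holds for all small $\epsilon$. Let $1\leq t\leq3$, let $0<s(x)\leq\frac14$ be continuous, and let $H$ be a mixed kernel near $\{\abs x\leq t,\ s(x)\leq\abs{x-y}\leq2s(x)\}$. If $s(x)^m\abs W\leq\delta$ on this set, then
\[
\norm{g_1-g_2}_{C^1(\overline B_t)}\leq K\delta^{1/2},\qquad\abs{Tu(x)-u(x)}\leq K(\delta+\delta^{1/2})\norm u_{C^{m+1}(B(x,2s(x)))}
\]
for $\abs x\leq t$ and all $u$ as in \eqref{eq:T}.
\end{lemma}
\begin{proof}
\emph{Jets.} Let $\cP_k$ be the space of harmonic polynomials of degree at most $k$. For $h\in\cP_{m+2}$, let $u_h$ be the $P_2$-solution in $B_6$ with boundary values $h$. Then $u_h\to h$ smoothly as $\epsilon\to0$, and $u_h=h$ for affine $h$. For $k\leq m+2$ and $\abs x\leq3$, the pairing $(q,h)\mapsto q(\partial)u_h(x)$ on $\cP_k\times\cP_k$ is uniformly non-degenerate, because its limit is. The equation confines the $k$-jets of solutions at $x$ to a space of dimension $\dim\cP_k$. These jets are therefore exactly the jets of the $u_h$ with $h\in\cP_k$.

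It follows that a differential operator $Q$ of order $k\leq m+2$ has a unique \emph{reduced symbol} $Q^\flat(x,\cdot)\in\cP_k$ such that $Qu=Q^\flat(x,\partial)u$ for all $P_2$-solutions $u$. The reduction acts linearly and pointwise on the coefficients of $Q$, and it converges smoothly to $\pi$ as $\epsilon\to0$.

\emph{Approximation of $T$ by a differential operator.} Compute $Tu_h$ with $s=\frac14$ and the kernel of Proposition~\ref{prop:start} for $r=\frac15$. This shows that $Tu_h$ is a uniformly bounded $P_1$-solution in $B_4$, and that $Tu_h-u_h\to0$ there. Define $a(x,\cdot)\in\cP_m$ and $\mathsf a=a(x,\partial)$ by
\[
\mathsf au_h=Tu_h-u_h,\qquad h\in\cP_m.
\]
Then $a$ is bounded in every $C^k(\overline B_3)$ and tends to zero uniformly. Its homogeneous parts $a_\ell$ vanish in $B_1$. Since $T$ fixes affine functions, $a_0=a_1=0$.

Given a local solution $u$, subtract the $u_h$, $h\in\cP_m$, with the same $m$-jet at $x$. Taylor's formula and \eqref{eq:T} give
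\begin{equation}\label{eq:peetre}
\abs{(Tu-u-\mathsf au)(x)}\leq K\delta\norm u_{C^{m+1}(B(x,2s(x)))}.
\end{equation}
The operator $\eta=P_1-P_2$ has a harmonic quadratic symbol, since $\tr g_1^{-1}=\tr g_2^{-1}$. For $h\in\cP_2$ we have $\eta u_h=P_1u_h=-P_1\mathsf au_h$. With all norms taken over $\overline B_t$, this implies
\begin{equation}\label{eq:eta}
\norm\eta_{C^k}\leq K_k\norm a_{C^{k+2}}.
\end{equation}
It remains to prove $\norm a_{C^3}\leq K\delta^{1/2}$, and for this we may assume $\delta\leq1$.

\emph{The equation for $a$.} For $h$ in a fixed basis of $\cP_{m+2}$, the function $Tu_h-u_h-\mathsf au_h$ is $O(\delta)$ on $B_t$ by \eqref{eq:peetre}, and it is bounded in every $C^k$. By interpolation it is $O(\delta^{1/2})$ in every $C^k$. Apply $P_1$, which annihilates $Tu_h$, and note that
\[
P_1(u_h+\mathsf au_h)=(\eta+\eta\mathsf a+[P_2,\mathsf a])u_h.
\]
We find that $(\eta+\eta\mathsf a+[P_2,\mathsf a])^\flat=O(\delta^{1/2})$ in every $C^k$. Put $z=\norm a_{C^0}$. By \eqref{eq:eta} and interpolation, $(\eta\mathsf a)^\flat=O(z^{3/2})$ in every $C^k$. Since $\eta$ has order two, the homogeneous parts of $[P_2,\mathsf a]^\flat$ of degree at least three are $O(\delta^{1/2}+z^{3/2})$ in every $C^k$.

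For $2\leq\ell\leq m$, the part of degree $\ell+1$ is the sum of three terms: $2\cD a_\ell$; a first-order operator applied to $a_\ell$, with coefficients tending smoothly to zero; and operators of order at most two applied to $a_{\ell+1},\dots,a_m$, with uniformly smooth coefficients. Lemma~\ref{lem:killing} and descending induction on $\ell$ give
\[
\norm{a_\ell}_{H^{\ell+d}(B_t)}\leq K(\delta^{1/2}+z^{3/2}).
\]
As $d\geq3$, Sobolev embedding yields $z\leq\norm a_{C^3}\leq K(\delta^{1/2}+z^{3/2})$. For small $\epsilon$, $z$ is small and the last term is absorbed.
\end{proof}

Fix the integers
\[
m=d+2N,\qquad n_1=2(d+m+3),\qquad n=n_1+2d+1,\qquad m'=n+n_1+d+2(N+d+1).
\]
We claim that there is $r_0>0$, independent of the small $\epsilon$, such that for $r\leq r_0$ and $2\leq R\leq3$,
\begin{equation}\label{eq:stepii}
\mathsf S(R,r,r^{-n})\quad\Longrightarrow\quad\mathsf S(R-r^{1/6},r^2,r^{-2n}).
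\end{equation}

Put $M=r^{-n}$ and $M_1=Mr^{-n_1}$. We show by induction over $\tau=0,\tau_0,2\tau_0,\dots$, up to $r^{-1/3}$, that $H$ extends to $\cO_\tau$ with
\begin{equation}\label{eq:ind}
\abs{W(x,y)}\leq M_1\rho_\tau(x)^{-d}.
\end{equation}
For $\tau=0$ this follows from the hypothesis. Assume it for $\tau$, and let $\tau'=\tau+\tau_0\leq r^{-1/3}$. The functions $\rho_\tau$ and $\rho_{\tau'}$ are comparable, and they increase with $\abs x$. For $1\leq\abs x\leq R-100r$, Lemma~\ref{lem:rigid} applies with $t=\abs x$, $s=4\rho_\tau$, and either order $k\in\{m,m'\}$, taking $\delta=4^kM_1\rho_\tau(x)^{k-d}$.

Take first $k=m'$. Since $\rho_\tau\leq10r$, we get at $x$
\[
\abs{g_1-g_2}+\abs{\nabla(g_1-g_2)}\leq K\rho_\tau^{N+d+1}\leq\rho_{\tau'}^{N+d}
\]
if $r_0$ is small. So \eqref{eq:mismatch} holds for $\tau'$. By \eqref{eq:Gbounds} we also have $I_1\leq K$ in Proposition~\ref{prop:step}.

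Next we bound $I_2$. Let $r<\abs{x-y}<3r$. If $\rho_\tau(x)\geq r/100$, then $\rho_{\tau'}^{-N}\abs W\leq Kr^{-N}M$. Otherwise, $H(\cdot,y)$ and the transfer of $G_2(\cdot,y)$ are $P_1$-solutions on the connected set $B_{\abs x}\setminus\overline{B(y,r)}$, and they agree in $B_1$. Hence $W(x,y)=((T-I)G_2(\cdot,y))(x)$. Lemma~\ref{lem:rigid} with $k=m$ gives
\[
\abs{W(x,y)}\leq\min\bigl(M,\,Kr^{-d-m}(\delta+\delta^{1/2})\bigr)\leq Kr^{-d-m}(M\delta)^{1/2},\qquad\delta=4^mM_1\rho_\tau(x)^{2N}.
\]
Together the two cases give $I_2\leq Kr^{-d-m}(MM_1)^{1/2}=Kr^3M_1$. Thus $Kr^{-2}(I_1+I_2)\leq M_1$ for small $r_0$, and Proposition~\ref{prop:step} proves \eqref{eq:ind} for $\tau'$. The successive extensions agree by unique continuation in $y$.

For $1\leq\abs x\leq R-r^{1/6}$, the last $\tau$ of the induction has $3\rho_\tau(x)<r^2$. The first $\tau$ with this property has $\rho_\tau(x)\geq cr^2$. For that $\tau$, \eqref{eq:ind} gives $\abs{W(x,y)}\leq KM_1r^{-2d}\leq r^{-2n}$ whenever $\abs{x-y}>r^2$. This proves \eqref{eq:stepii}.

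Put $r_k=r_0^{2^k}$, and decrease $r_0$ so that $\sum r_k^{1/6}\leq1$. Only now fix $\epsilon$, so small that Proposition~\ref{prop:start} gives $\mathsf S(3,r_0,1)$. Then \eqref{eq:stepii} yields $\mathsf S(2,r_k,r_k^{-n})$ for all $k$. Apply Lemma~\ref{lem:rigid} with order $m'>n$, $t=\frac32$, and $s=2r_k$, and let $k\to\infty$. We get $g_1=g_2$ in $B_{3/2}$, so $A_1=\gamma A_2$ there for a scalar function $\gamma$. From $\nabla\cdot A_1=\nabla\cdot A_2=0$ it follows that $\gamma$ is constant, and $\gamma=1$ in $B_1$. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proofmain}

The implication (1)$\Rightarrow$(2) follows from \eqref{eq:var}. For (2)$\Rightarrow$(3), apply Lemma~\ref{lem:ineq} to the two test-coefficients, with $U=\Omega\setminus C$ and $B=\emptyset$. Neither step uses Assumption~\ref{ass}.

Now let $C\subset\Omega$ be compact with connected complement, and suppose that (3) holds while $D\not\subseteq C$. Let $E$ be the component of $\overline\Omega\setminus(C\cup D^\bullet)$ that contains $\partial\Omega$. It is a proper subset of the connected set $\overline\Omega\setminus C$, so it has a boundary point in that set. Expanding a ball about a nearby point of $E$, we find a ball in $E$ whose boundary contains a point $p\in\partial D^\bullet\setminus C$. If $p$ is one-sided, then $E$ coincides with the complement of $D^\bullet$ near $p$. We show that each alternative in Assumption~\ref{ass}(ii) is impossible at $p$.

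\subsection*{Case (a)}
Proposition~\ref{prop:green} and Theorem~\ref{thm:local}(i) give $A_D=A_0$ near $p$. This contradicts $p\in D$.

\subsection*{Case (b)}
If $s=0$ on $\partial D^\bullet$ near $p$, then $s\chi_{D^\bullet}$ is Lipschitz near $p$, and we are in case (a). Otherwise there are points of $\partial D^\bullet$ arbitrarily close to $p$ at which $s\neq0$. Since $D$ is the closure of an open set, $p$ is then definite, and we are in case (d).

\subsection*{Case (c)}
Let $\cG_1$ and $\cG_2$ be the Green operators for $A_1=A_D$ and $A_2=A_0$ near $p$ given by Proposition~\ref{prop:green}. In the smooth case, Theorem~\ref{thm:local}(ii) says that $p$ is removable, a contradiction.

In the interface case, let $\Sigma$ be the hypersurface. For $\varphi\in H^{-1/2}(\Sigma)$ supported near $p$, let $\mathcal S_j\varphi$ be the trace on $\Sigma$ of $\cG_j(\varphi\,\mathrm dS)$. The source $\varphi\,\mathrm dS$ is an $H^{-1}$-limit of functions supported in $E$, so $\mathcal S_1=\mathcal S_2$.

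Take small smooth domains on the two sides of $\Sigma$, whose boundaries coincide with $\Sigma$ near $p$. Let $\Upsilon^+$ be the Dirichlet-to-Neumann map of the exterior one, and $\Upsilon_j^-$ that of the interior one for $A_j$. These are first-order pseudodifferential operators with positive principal symbols. The flux of $\cG_j(\varphi\,\mathrm dS)$ jumps by $\varphi$ across $\Sigma$, and Dirichlet data away from $p$ contribute smooth terms near $p$. So, near $p$ and modulo smooth functions, $\mathcal S_j$ inverts the elliptic operator $\Upsilon^++\Upsilon_j^-$. It follows that $\Upsilon_1^-$ and $\Upsilon_2^-$ have the same full symbol near $p$.

For $d\geq3$, this symbol determines the Taylor series along $\Sigma$ of the metric $(\det A_j)^{1/(d-2)}A_j^{-1}$ in its boundary normal coordinates \cite[Section 1]{LU}. Let $\Psi_0$ be the identity outside $D^\bullet$, and let it identify the two systems of normal coordinates inside. Then $(\Psi_0)_*A_1-A_2$ vanishes to infinite order on $\Sigma$, so $(\Psi_0)_*A_1$ is smooth. The transported Green operator still agrees with $\cG_2$ on $E$. Theorem~\ref{thm:local}(ii) provides $\Psi$ with $(\Psi\circ\Psi_0)_*A_D=A_0$ near $p$. Again $p$ is removable.

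\subsection*{Case (d)}
Take $V$ and $B$ from the definition, in a small neighborhood of $p$. Then $U=E\cup V$ is relatively open, connected, and disjoint from $C$. Lemma~\ref{lem:ineq} and (3) give $cQ_B\leq KQ_{\Omega\setminus U}$, which contradicts Lemma~\ref{lem:locpot}. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Theorem~\ref{thm:sharp}}
Let $\Psi$ remove $p$. In suitable smooth coordinates centered at $p$,
\[
\Psi(x)=x+(x_d)_+v+O(\abs x^2),\qquad1+v_d>0,
\]
where the remainder has derivative $O(\abs x)$, and $v=0$ in the smooth case. Choose a cutoff $0\leq\chi\leq1$ that equals one near $p$, with small support and with $\abs x\abs{\nabla\chi}$ uniformly small. Put $\Phi=\mathrm{id}+\chi(\Psi-\mathrm{id})$. Its derivative is uniformly close to the compact convex set $\{I+tv\otimes e_d\mid0\leq t\leq1\}$ of invertible matrices. Integration along segments shows that $\Phi$ is bi-Lipschitz. It is the identity outside $D^\bullet$ and away from $p$.

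By \eqref{eq:var}, $\Lambda(\Phi_*A_D)=\Lambda(A_D)$. On the other hand, $\supp(\Phi_*A_D-A_0)\subseteq D^\bullet\setminus B$ for a ball $B$ about $p$. Join $p$ to $\partial\Omega$ by a path that avoids $D^\bullet\setminus B$. Take a smoothly bounded compact neighborhood of $D^\bullet\setminus B$ in $\Omega$ that misses the path, and fill in its cavities. The resulting $C\in\widehat{\mathcal A}$ satisfies (2), by (1)$\Rightarrow$(2) for $\Phi_*A_D$, but $p\in D\setminus C$. \qed

\section{Proof of Corollary~\ref{cor}}\label{sec:proofcor}

Write $A_j=\sigma_jS$. If $\sigma_1\neq\sigma_2$ at a point of $\Gamma$, then Lemmas~\ref{lem:ineq} and~\ref{lem:locpot}, applied in a small relative neighborhood of that point, contradict $\Lambda(A_1)=\Lambda(A_2)$. So $\sigma_1=\sigma_2$ on $\Gamma$.

Enlarge $\Omega$ to a Lipschitz domain $\Omega'$ by raising the boundary graph over a small, relatively compact part of $\Gamma$. Extend $\sigma_1$ and $\sigma_2$ to the added cap by the same positive Lipschitz function, continuously across $\Gamma$. Let $\Gamma'$ be an open piece of $\partial\Omega'\setminus\overline\Omega$.

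The potentials $u_f^{A_j}$ are dense in the energy-orthogonal complement of $\{v\in H^1_\diamond(\Omega)\mid v|_\Gamma=0\}$. Hence, for $v\in H^1(\Omega)$,
\[
\min_{w|_\Gamma=v|_\Gamma}\int_\Omega A_j[\nabla w]\di x=\sup_{f\in L^2_\diamond(\Gamma)}\bigl(2\re\inner{f,v}-\inner{f,\Lambda(A_j)f}\bigr),
\]
which does not depend on $j$. In \eqref{eq:var} for $(\Omega',\Gamma')$, optimize first over modifications inside $\Omega$ that preserve the trace on $\Gamma$. This shows that the two ND maps on $\Gamma'$ coincide.

Let $E$ be the component, containing the cap, of the relative interior of $\{\sigma_1=\sigma_2\}$ in $\overline{\Omega'}$. If $E$ does not contain $\Omega'$, then some ball in $E$ touches $\partial E$ at a point $p\in\Omega'$. Proposition~\ref{prop:green} with $C=\emptyset$, followed by Theorem~\ref{thm:local}(i), gives $\sigma_1=\sigma_2$ near $p$. Then $p\in E$, a contradiction. \qed

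\end{document}
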